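\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\pvar}{p\text{-var}}
\newcommand{\dBL}{d_{\mathrm{BL}}}

\begin{document}
\title[Rough communities by one contraction]{Weakly Interacting Rough Communities by a Single Contraction}
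\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cass and Lyons showed that a community whose members are driven by rough paths,
and interact through their drift, has exactly one consistent evolution when the
accumulated local $p$-variation of the driving path has exponential moments. We
give a short proof of their theorem, for every $p\geq1$, for Lip-$\gamma$ vector
fields with $\gamma>p$, and for interactions which involve all levels of the
solution.

The unknown is the drift felt by each individual. It is found by one application
of the contraction principle, in a supremum norm whose weight is adapted to that
individual's path. The only estimate taken from rough path theory is Lyons'
continuity theorem on a fixed bounded set of finite-dimensional drivers.
Continuity in the law of the driver and propagation of chaos follow from the same
contraction.
\end{abstract}

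\maketitle

\section{Introduction}

Let the points of a probability space $(\Omega,\mathcal{F},P)$ stand for the
members of a community. Each member $\omega$ starts at a position
$Y_0(\omega)\in\R^e$ and is steered by a rough path $\bX(\omega)$, its
\emph{preference}. It also feels a drift which depends on how the others are
distributed. In the simplest case the evolution is described by the
McKean--Vlasov rough differential equation (RDE)
\begin{equation}\label{intro}
dY_t=V(Y_t)\,d\bX_t+b\big(Y_t,\Law(Y_t)\big)\,dt .
\end{equation}
No filtration is present, and the preference need not be a semimartingale.

This model is due to Cass and Lyons. Their main theorem \cite[Theorem 4.8]{CL}
gives existence and uniqueness when the accumulated local $p$-variation $M(\bX)$
has exponential moments. By Cass, Litterer and Lyons \cite{CLL}, this covers
fractional Brownian motion with $H>1/4$. The proof in \cite{CL} has two layers.
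First the law is frozen and integrated in time, which produces an RDE whose drift
is driven by a Banach space valued path. The theory of RDEs with drift in
\cite[Chapter 12]{FV} is extended to this setting, and sharpened to a global
$p$-variation estimate with constant $\exp(CM)$. Then the law is found as a fixed
point in the Wasserstein space over rough paths.

Bailleul \cite{B} treated drifts which are nonlinear in the law, under a
different hypothesis on $\bX$ which excludes fractional Brownian motion with
$H<1/2$. Bailleul, Catellier and Delarue \cite{BCD1,BCD2} allowed $V$ to depend on
the law as well. For this they built a new calculus of controlled paths, for
$2\leq p<3$ and under stronger tail assumptions. The simplest treatment we know
is that of Coghi, Deuschel, Friz and Maurelli \cite{CDFM}, who follow Tanaka
\cite{T}. It concerns additive noise, where no rough paths are needed, and it
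too has the two layers. For the inner layer one could also use the flow
transformation of Riedel and Scheutzow \cite{RS}, at the price of one more
derivative of $V$.

Here we use a single layer. Guess the drift $v_t(\omega)\in\R^e$ felt by each
individual, and solve
\[
dY_t=V(Y_t)\,d\bX_t+v_t\,dt .
\]
This needs no theory of RDEs with drift, because $\int v\,dt$ is just one more
driving signal, acting along constant vector fields. The guess is consistent when
$v_t=b(Y_t,\Law(Y_t))$. The obstacle is that the Lipschitz constant of
$v\mapsto Y$ is exponential in $M(\bX)$. It is unbounded over the community, and
Gronwall's lemma would turn it into a double exponential, which need not be
integrable. We therefore put this growth into the norm. Cut $[0,T]$ into
successive intervals on which $\bX(\omega)$ has unit $p$-variation, and measure
$v_t(\omega)$ against the weight
\[
w_t(\omega)=A^k e^{\lambda t}\qquad\text{for $t$ in the $k$th interval.}
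\]
The factor $A^k$ absorbs the amplification of errors by the individual's own
preference. Other individuals are felt only through an average, and the moment
condition makes the average of their weights finite. For large $\lambda$ we obtain
a contraction on the whole of $[0,T]$.

The ingredients have known sources. The weight $e^{\lambda t}$ is Bielecki's
\cite{Bi}. The partition comes from \cite{CLL}, and local Lipschitz bounds are
iterated along it in \cite{CLL,BFRS}. Reading a finite particle system as a
McKean--Vlasov equation on a finite probability space is Tanaka's idea
\cite{T,CDFM}. What we add is the use of the drift as the unknown together with a
weight that depends on the individual. This replaces the Banach space valued
drivers, the global $p$-variation estimate and the Wasserstein space by an
elementary induction. As by-products, the drift may be merely Lipschitz and
nonlinear in the law, and one exponential moment is enough.

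Section \ref{prelim} recalls Lyons' theorem, and Section \ref{model} formulates
the equation. The proof consists of Lemma \ref{key} and Theorem \ref{main} in
Section \ref{fixed}, and the theorem of Cass and Lyons is the special case
recorded in Corollary \ref{CLthm}. We then recover their continuity result and,
in Section \ref{appl}, their propagation of chaos. No result of \cite{CL} is used.

\section{Background from rough path theory}\label{prelim}

Our reference is \cite{FV}. Throughout, $T>0$ and $\gamma>p\geq1$ are fixed, as
are vector fields $V=(V^1,\dots,V^d)$ in $\Lip^\gamma(\R^e)$. Let
$G=G^{\lfloor p\rfloor}(\R^e)$ be the free nilpotent group, with identity $\one$,
inside the truncated tensor algebra, and let $\pi_i$ be the projection to level
$i$. For a vector or a truncated tensor, $|\cdot|$ is the sum of the absolute
values of all its coordinates, the scalar one included. Thus
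\[
|g\otimes h|\leq|g|\,|h|,\qquad |\pi_1g|\leq|g|,\qquad\text{and}\qquad
|g|\geq1\ \text{ for }g\in G .
\]

We write $G\Omega_p(\R^d)$ for the geometric $p$-rough paths started at $\one$,
and $\bx_{s,t}=\bx_s^{-1}\otimes\bx_t$ for their increments. The $p$-variation in
the Carnot--Carath\'eodory metric is $\|\bx\|_{\pvar;[s,t]}$. Its $p$th power is
continuous and superadditive in $(s,t)$. Distances are measured by
\[
\rho_{[s,t]}(\bx,\bx')=\sum_{i=1}^{\lfloor p\rfloor}\ \sup_{(t_j)\subset[s,t]}
\Big(\sum_j\big|\pi_i(\bx_{t_j,t_{j+1}}-\bx'_{t_j,t_{j+1}})\big|^{p/i}\Big)^{i/p},
\]
which dominates $|\bx_{s,t}-\bx'_{s,t}|$. These choices of norm are equivalent to
those of \cite{CL}.

Let $\bx$ be a geometric $p$-rough path on $[s,t]$ and let $v:[s,t]\to\R^e$ be
continuous. The \emph{Young pairing} of $\bx$ with $\int v\,dr$ is a geometric
$p$-rough path over $\R^{d+e}$, whose mixed iterated integrals are Young
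integrals. By the \emph{forced equation}
\begin{equation}\label{forced}
dy_r=V(y_r)\,d\bx_r+v_r\,dr,\qquad y_s\in\R^e\text{ given},
\end{equation}
we mean the RDE driven by this pairing along
$V^1,\dots,V^d,\partial_1,\dots,\partial_e$. We start its rough path solution
$\by$ at $\one$, so that the position is $y_r=y_s+\pi_1\by_{s,r}$.

The pairing is bounded and Lipschitz on bounded sets, with the second path
measured in $1$-variation \cite[Section 9.4]{FV}. Lyons' universal limit theorem
\cite{L}, in the form given in \cite[Section 10.4, Theorem 10.38]{FV}, therefore
reads as follows.

\begin{theorem}[Lyons]\label{ult}
Equation \eqref{forced} has a unique solution
$\by=I(y_s,\bx,v)\in G\Omega_p(\R^e)$. On any subinterval its increments are
those of the solution restarted from the current position. For every $R>0$ there
is $K\geq1$, depending only on $R,p,\gamma,d,e$ and $|V|_{\Lip^\gamma}$, with the
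following property. If $\|\bx\|_{\pvar;[s,t]}$, $\|\bx'\|_{\pvar;[s,t]}$,
$\int_s^t|v_r|\,dr$ and $\int_s^t|v'_r|\,dr$ are at most $R$, then
$\by=I(y_s,\bx,v)$ and $\by'=I(y'_s,\bx',v')$ satisfy
\begin{gather}
|\by_{s,t}|\leq K,\qquad\|\by\|_{\pvar;[s,t]}\leq K,\label{size}\\
\rho_{[s,t]}(\by,\by')\leq K\Big(|y_s-y'_s|+\rho_{[s,t]}(\bx,\bx')
+\int_s^t|v_r-v'_r|\,dr\Big).\label{lip}
\end{gather}
\end{theorem}

In particular $I$ is continuous. We shall not need to know how $K$ depends on $R$.

\begin{definition}[\cite{CLL}]
The \emph{accumulated local $p$-variation} of $\bx\in G\Omega_p(\R^d)$ is
\[
M(\bx)=\sup\sum_j\|\bx\|^p_{\pvar;[t_j,t_{j+1}]},
\]
the supremum being over the partitions of $[0,T]$ for which every summand is at
most $1$. The \emph{greedy partition} $0=\tau_0<\dots<\tau_n=T$ is obtained by
taking $\tau_k$ to be the largest $t\leq T$ with
$\|\bx\|_{\pvar;[\tau_{k-1},t]}\leq1$.
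\end{definition}

In \cite{CL} the quantity $M(\bx)$ is written $M_{1,[0,T]}(\omega_{\bx})$. Each
greedy interval except perhaps the last has $p$-variation exactly $1$. So their
number $n=n(\bx)$ is finite by superadditivity, and
\begin{equation}\label{count}
n(\bx)\leq1+M(\bx)\leq1+\|\bx\|^p_{\pvar;[0,T]} .
\end{equation}

\begin{notation}
For a metric space $E$, let $\mathcal{M}(E)$ be its Borel probability measures.
Let $\Lip^1(E)$ be its bounded Lipschitz functions, normed by the larger of the
supremum norm and the Lipschitz constant. We regard $\mathcal{M}(E)$ as a subset
of the unit ball of $\Lip^1(E)^*$, and write $\dBL$ for the induced distance.
\end{notation}

For random variables $S,S'$ in a separable metric space $(E,d_E)$, the definition
gives
\begin{equation}\label{couple}
\dBL\big(\Law(S),\Law(S')\big)\leq\E\big[2\wedge d_E(S,S')\big].
\end{equation}

\section{Communities with weak interaction}\label{model}

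In \cite{CL} the drift may depend on the law of the whole group-valued solution,
and hence on the point $\xi\in G$ from which that solution is started. One may
take $\xi=\exp(Y_0)$, so that the first level is the position, or $\xi=\one$. To
cover every such convention we make $\xi$ part of the data. A community is then a
probability space $(\Omega,\mathcal{F},P)$ with a random variable
\[
(Y_0,\xi,\bX)\quad\text{in}\quad Z:=\R^e\times G\times G\Omega_p(\R^d).
\]
If $\bY$ is a random variable in $G\Omega_p(\R^e)$, the corresponding
\emph{position} and \emph{state} are
\[
Y_t=Y_0+\pi_1\bY_t,\qquad S_t=(Y_t,\ \xi\otimes\bY_t)\in E:=\R^e\times G .
\]
We give $E$ the distance $|y-y'|+|g-g'|$, and study the equation
\begin{equation}\label{mv}
d\bY_t=V(Y_t)\,d\bX_t+b\big(t,Y_t,\Law(S_t)\big)\,dt .
\end{equation}

\begin{condition}\label{drift}
The function $b:[0,T]\times\R^e\times\mathcal{M}(E)\to\R^e$ is continuous in $t$,
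and for some $L>0$
\[
|b|\leq L,\qquad|b(t,y,m)-b(t,y',m')|\leq L\big(|y-y'|+\dBL(m,m')\big).
\]
\end{condition}

\begin{definition}\label{sol}
A random variable $\bY$ in $G\Omega_p(\R^e)$ \emph{solves} \eqref{mv} if, almost
surely,
\[
\bY=I(Y_0,\bX,v),\qquad\text{where}\quad v_t=b\big(t,Y_t,\Law(S_t)\big).
\]
\end{definition}

This makes sense because $t\mapsto\Law(S_t)$ is continuous, by \eqref{couple} and
dominated convergence, and so $v$ is continuous. Remark \ref{same} checks that
defining solutions by smooth approximation gives the same notion.

\section{Fixed points and their continuity}\label{fixed}

From now on $K$ is the constant of Theorem \ref{ult} for $R=\max(1,LT)$, and
\[
A=2K+1,\qquad\theta=2\log A .
\]

\subsection{A weighted estimate for the forced equation}

Given $\lambda>0$ and a rough path $\bx$ with greedy partition
$(\tau_k)_{k=0}^n$, define the increasing weight
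\begin{equation}\label{weight}
w_0=1,\qquad w_t=A^ke^{\lambda t}\quad\text{for }\tau_{k-1}<t\leq\tau_k .
\end{equation}

\begin{lemma}\label{key}
Let $v,v':[0,T]\to\R^e$ be continuous and bounded by $L$, and suppose that
$|v_t-v'_t|\leq\delta w_t$ for all $t$. Then $\by=I(y_0,\bx,v)$ and
$\by'=I(y_0,\bx,v')$ satisfy, for all $t\in[0,T]$,
\[
|y_t-y'_t|\leq A\,\frac{\delta w_t}{\lambda},\qquad
|\by_t-\by'_t|\leq A^n\,\frac{\delta w_t}{\lambda}.
\]
\end{lemma}

\begin{proof}
Both bounds hold at $t=0$. Suppose inductively that the first holds at
$s=\tau_{k-1}$. Let $s<t\leq\tau_k$ and put $\varepsilon=\delta w_t/\lambda$.
Since $Aw_s\leq w_t$, we have $|y_s-y'_s|\leq\varepsilon$. Also
\[
\int_s^t|v_r-v'_r|\,dr\leq\delta A^k\int_s^te^{\lambda r}\,dr\leq\varepsilon .
\]
Hence \eqref{lip} gives
\begin{equation}\label{step}
|\by_{s,t}-\by'_{s,t}|\leq2K\varepsilon .
\end{equation}
Taking the first level, $|y_t-y'_t|\leq\varepsilon+2K\varepsilon=A\varepsilon$,
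which completes the induction.

For the second bound, write
$\by_t=\by_{\tau_0,\tau_1}\otimes\dots\otimes\by_{\tau_{k-1},t}$, and likewise for
$\by'_t$. All the factors have norm at most $K$ by \eqref{size}. Corresponding
factors differ by at most $2K\varepsilon$, by \eqref{step} and because $w$ is
increasing. Exchanging the $k$ factors one at a time, we get
\[
|\by_t-\by'_t|\leq kK^{k-1}\cdot2K\varepsilon\leq(2K)^k\varepsilon
\leq A^n\varepsilon.\qedhere
\]
\end{proof}

\subsection{Existence and uniqueness}

We ask for one moment of the data.

\begin{condition}\label{moment}
For some finite $B$ we have $\E\big[\,|\xi|\,e^{\theta M(\bX)}\big]\leq B$.
\end{condition}

\begin{theorem}\label{main}
Under Conditions \ref{drift} and \ref{moment}, equation \eqref{mv} has a solution
$\bY$, and any two solutions agree almost surely. Moreover
$\rho_{[0,T]}(\bY,\one)$ has finite moments of all orders.
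\end{theorem}

\begin{proof}
Put $\lambda=2L(A+2A^2B)$, and let $w(\omega)$ be the weight \eqref{weight} of the
path $\bX(\omega)$. Let $\cV$ be the set of measurable maps
$v:\Omega\to C([0,T],\R^e)$ with $|v_t(\omega)|\leq L$ for all $t$ and $\omega$.
Give it the distance
\[
\|v-v'\|=\sup_{t,\omega}\frac{|v_t(\omega)-v'_t(\omega)|}{w_t(\omega)},
\]
which is finite as $w\geq1$. A Cauchy sequence converges uniformly in $t$ for each
$\omega$, and it follows that $\cV$ is complete. For $v\in\cV$ let $Y^v$ and $S^v$
be the position and state of $I(Y_0,\bX,v)$, and define $\Phi:\cV\to\cV$ by
\[
\Phi(v)_t=b\big(t,Y^v_t,\Law(S^v_t)\big).
\]

Let $\delta=\|v-v'\|$ and $n=n(\bX)$. Using Lemma \ref{key}, then $|\xi|\geq1$ and
$w_t\leq A^ne^{\lambda t}$, and finally \eqref{count}, we find
\[
|S^v_t-S^{v'}_t|\leq\big(A+|\xi|A^n\big)\frac{\delta w_t}{\lambda}
\leq2|\xi|A^{2n}\,\frac{\delta e^{\lambda t}}{\lambda}
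\leq2A^2|\xi|e^{\theta M(\bX)}\,\frac{\delta e^{\lambda t}}{\lambda}.
\]
By \eqref{couple}, the first bound of the lemma, and $e^{\lambda t}\leq w_t$, it
follows that
\[
|\Phi(v)_t-\Phi(v')_t|
\leq L\big(|Y^v_t-Y^{v'}_t|+\E|S^v_t-S^{v'}_t|\big)
\leq L(A+2A^2B)\frac{\delta w_t}{\lambda}=\frac{\delta w_t}{2}.
\]
Thus $\|\Phi(v)-\Phi(v')\|\leq\frac12\|v-v'\|$, and $\Phi$ has exactly one fixed
point $v$. Then $\bY=I(Y_0,\bX,v)$ is a solution. Given two solutions, remove from
$\Omega$ a null set outside which both satisfy Definition \ref{sol}. On the
remaining space their drifts are fixed points of $\Phi$, so the drifts coincide,
and so do the solutions.

Finally, $p$-variation is subadditive over adjacent intervals, so \eqref{size}
gives $\|\bY\|_{\pvar;[0,T]}\leq nK$. Hence
$\rho_{[0,T]}(\bY,\one)\leq C(1+M(\bX))^{\lfloor p\rfloor}$ for a constant $C$,
and this has all moments.
\end{proof}

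We now specialise to the setting of \cite{CL}. There the solution is the path
$\widehat\bY=\xi\otimes\bY$, whose starting point $\xi$ is determined by $Y_0$.
Its law $\mu$ has marginals $\mu_t\in\mathcal{M}(G)$, and it enters the equation
through the path $\Gamma^\mu_t=\int_0^t\mu_s\,ds$ in $\Lip^1(G)^*$:
\begin{equation}\label{cl}
d\widehat\bY_t=V(Y_t)\,d\bX_t+V^0(Y_t)\,d\Gamma^\mu_t,\qquad
\Law(\widehat\bY)=\mu .
\end{equation}
The problem is posed in the space $\mathcal{M}_1$ of laws with a first moment for
the distance $|\by_0-\by'_0|+\rho_{[0,T]}(\by,\by')$. This presupposes
$\E|\xi|<\infty$, which we state explicitly. It is no restriction when $\xi=\one$.

\begin{corollary}[{Cass--Lyons \cite[Theorem 4.8]{CL}}]\label{CLthm}
Let $\gamma>p\geq1$ and $\beta>1$, and take
\[
V^1,\dots,V^d\in\Lip^\gamma(\R^e),\qquad
V^0\in\Lip^\beta\big(\R^e,\mathcal{L}(\Lip^1(G)^*,\R^e)\big).
\]
Let $(Y_0,\bX)$ have law $u_0\times\nu$, where $\int e^{cM}d\nu<\infty$ for every
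$c$, and let the starting point $\xi=\xi(Y_0)$ be integrable. Then \eqref{cl} has
a unique solution, and its law belongs to $\mathcal{M}_1$.
\end{corollary}

\begin{proof}
Since $d\Gamma^\mu_t=\mu_t\,dt$, equation \eqref{cl} is \eqref{mv} with
$b(t,y,m)=V^0(y)(m^G)$, where $m^G$ is the marginal of $m$ on $G$. Condition
\ref{drift} holds because $V^0$ is bounded and Lipschitz in operator norm.
Condition \ref{moment} holds because $\xi$ and $\bX$ are independent. Apply
Theorem \ref{main}.
\end{proof}

The next two remarks compare conventions.

\begin{remark}\label{same}
If $b$ does not depend on $m$, the term containing $B$ disappears from the
contraction estimate, and existence and uniqueness need no moment condition. So
for every frozen $\mu$ the RDE in \eqref{cl} has a unique solution for each
starting point and driver, and this solution is measurable in the data. Let
$\Psi_\nu(\mu)$ be its law. Corollary \ref{CLthm} then says that $\Psi_\nu$ has
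exactly one fixed point, which is the formulation used in \cite{CL}.

In \cite[Chapter 12]{FV}, a solution of the frozen equation is instead a uniform
limit of lifts of ODE solutions $y^j$ driven by pairs $(x^j,\Gamma^j)$. Here the
lifts of $x^j$ tend uniformly to $\bx$ with bounded $p$-variation, and
$\Gamma^j\to\Gamma^\mu$ uniformly with bounded $1$-variation. To compare the two
notions put $h^j=\int V^0(y^j)\,d\Gamma^j$. These paths are bounded in
$1$-variation, and $dy^j=V(y^j)\,dx^j+dh^j$. Whenever $h^j\to h$ uniformly, the
universal limit theorem shows that the lifts of $y^j$ converge uniformly to the
solution driven by the Young pairing of $\bx$ and $h$. Now if $y^j\to y$
uniformly, then $h^j\to\int V^0(y)\,d\Gamma^\mu$ uniformly, as one sees by
approximating $V^0(y)$ by step functions. So a solution in the sense of \cite{FV}
is a solution in ours. Such a solution exists: for $\Gamma^j=\Gamma^\mu$ the $h^j$
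are uniformly Lipschitz, and so have a convergent subsequence. Since ours is
unique, the two notions agree.
\end{remark}

\begin{remark}
For the usual interaction $\E[\sigma(y,Y_t)]$, with $\sigma$ bounded and Lipschitz
on $\R^e\times\R^e$, no moment of $u_0$ is needed. Indeed $b$ then involves only
the first component of the state, and Theorem \ref{main} applies with $\xi=\one$.

For general $V^0$ and $\xi=\exp(Y_0)$, the integrability of $\xi$ cannot simply be
dropped, even if laws outside $\mathcal{M}_1$ are admitted. Take $e=1$, $p=2$ and
$V=0$, so that $G=\{(1,y,y^2/2):y\in\R\}$. The function
$\phi=\operatorname{dist}(y^2,\mathbb{Z})$ belongs to $\Lip^1(G)$, and we set
$V^0(\cdot)(\ell)=\ell(\phi)$. Let $Y_0$ be integer valued, with
$P(Y_0\geq k)=k^{-1/2}$ for $k\geq1$. Then $Y_t=Y_0+a_t$ is a solution whenever
\[
a_0=0,\qquad\dot a=F(a):=\E\operatorname{dist}(2aY_0+a^2,\mathbb{Z}).
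\]
The function $F$ is bounded and continuous, and $F(0)=0$. The event
$\{1/8\leq aY_0\leq1/4\}$ shows that $F(a)\geq c\sqrt a$ for some $c>0$ and all
small $a>0$. So there is a solution other than $a\equiv0$.
\end{remark}

\subsection{Dependence on the law of the data}

Take $\Omega=Z$, and let $\mathcal{P}_B$ be the set of $P\in\mathcal{M}(Z)$ which
satisfy Condition \ref{moment} with a given $B$.\footnote{The space $Z$ is
separable for $p>1$. For $p=1$ we assume, from here on only, that measures have
separable support.} The metric space $\cV$ is the same for all $P\in\mathcal{P}_B$,
and only the contraction $\Phi=\Phi_P$ changes. Write $v^P$ for its fixed point,
which does not depend on $B$, and $\bY^P$, $S^P$ for the corresponding solution
and state. These are defined at every point $z=(y_0,\xi,\bx)$ of $Z$. Let $\mu^P$
be the law of $(y_0,\xi,\bY^P(z))$ under $P$.

\begin{theorem}\label{cont}
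Assume Condition \ref{drift}. If $P_j,P\in\mathcal{P}_B$ and $P_j\Rightarrow P$,
then $\mu^{P_j}\Rightarrow\mu^P$.
\end{theorem}

\begin{proof}
By \eqref{count}, $w_T$ is locally bounded on $Z$. Convergence in $\cV$ therefore
implies locally uniform convergence of maps $Z\to C([0,T],\R^e)$. The iterates
$\Phi_P^k(0)$ are continuous maps, hence so is their limit $v^P$, and hence so is
$S^P:Z\to C([0,T],E)$. Since $\Phi_{P_j}$ has Lipschitz constant at most $1/2$,
\[
\|v^{P_j}-v^P\|\leq2\,\|\Phi_{P_j}(v^P)-\Phi_P(v^P)\|
\leq2L\,\dBL\big(S^P_*P_j,\,S^P_*P\big).
\]
The right side tends to zero, because $\dBL$ metrises weak convergence on a
separable metric space \cite[Theorem 11.3.3]{D}. By continuity of $I$, we get
$\bY^{P_j}(z_j)\to\bY^P(z)$ whenever $z_j\to z$. The result follows from the
extended continuous mapping theorem \cite[Theorem 4.27]{K}, which says that
$(f_j)_*P_j\Rightarrow f_*P$ for measurable maps such that $z_j\to z$ implies
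$f_j(z_j)\to f(z)$.
\end{proof}

In particular, the law $\mu$ in Corollary \ref{CLthm} is weakly continuous in
$\nu$ on every set where $\int e^{\theta M}d\nu$ is bounded. This contains
\cite[Lemma 4.10]{CL}.

\section{Application to finite communities}\label{appl}

Let $z^i=(Y_0^i,\xi^i,\bX^i)$, $i\geq1$, be independent samples from a law $P$ on
$Z$. The community formed by the first $N$ of them evolves according to
\begin{equation}\label{particles}
d\bY^{i,N}_t=V(Y^{i,N}_t)\,d\bX^i_t
+b\Big(t,Y^{i,N}_t,\frac1N\sum_{j=1}^N\delta_{S^{j,N}_t}\Big)dt,
\qquad i=1,\dots,N .
\end{equation}
For each realisation of the sample this is \eqref{mv} on $\{1,\dots,N\}$ with the
uniform measure, where Condition \ref{moment} is automatic. So it has a unique
solution, and no iterated integrals between different preferences are required.
The solution is measurable in the sample, being a limit of Picard iterates, and
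it is exchangeable by uniqueness.

\begin{theorem}[{cf.\ \cite[Theorem 5.2]{CL}}]
Assume Condition \ref{drift}, and let $P$ satisfy Condition \ref{moment}. Put
$U^{i,N}=(Y_0^i,\xi^i,\bY^{i,N})$. Then, almost surely as $N\to\infty$,
\[
\frac1N\sum_{i=1}^N\delta_{U^{i,N}}\Rightarrow\mu^P .
\]
Moreover, for each fixed $k$ the law of $(U^{1,N},\dots,U^{k,N})$ converges weakly
to $(\mu^P)^{\otimes k}$.
\end{theorem}

\begin{proof}
Let $P_N=\frac1N\sum_{i\leq N}\delta_{z^i}$. The paths $\bY^{P_N}(z^i)$ solve
\eqref{particles}, so the empirical measure in the statement is $\mu^{P_N}$.
Almost surely $P_N\Rightarrow P$, by Varadarajan's theorem
\cite[Theorem 11.4.1]{D}. Almost surely also
$\sup_N\int|\xi|e^{\theta M}dP_N<\infty$, by the strong law of large numbers. For
each realisation with these two properties, $P$ and all the $P_N$ lie in a common
$\mathcal{P}_B$, and Theorem \ref{cont} gives the first claim. For exchangeable
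systems, convergence of the empirical measures to a deterministic limit implies
convergence of the $k$-particle laws to its $k$-fold product
\cite[Proposition I.2.2]{S}. This is the second claim.
\end{proof}

\end{document}
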